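\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sobolev regularity under H\"ormander's condition]{Sobolev regularity for first order Hamilton--Jacobi equations under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sobolev estimates for first order Hamilton--Jacobi equations which contain a drift and are superlinear only along a few vector fields, the whole family satisfying H\"ormander's condition. The result covers kinetic equations. It also covers systems which are not controllable, for which no modulus of continuity can be estimated. Solutions are differentiable almost everywhere in the intrinsic sense. The main tool is a reverse H\"older inequality on two-parameter Carnot--Carath\'eodory balls. As an application we solve mean field games with degenerate dynamics.
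\end{abstract}

\maketitle

\section{Introduction}

We study first order Hamilton--Jacobi (HJ) equations of the form
\begin{equation}\label{HJ}
X_0u+H(x,X_1u,\dots,X_Nu)=f(x)\qquad\text{in }\Omega\subset\R^n,
\end{equation}
where the $X_j$ are smooth vector fields and $H(x,\xi)$ behaves like $|\xi|^p$ for large $\xi$, with $p>1$. Time, when there is one, is one of the coordinates. The example to keep in mind is the kinetic equation
\begin{equation}\label{kinetic}
\partial_tu+v\cdot D_xu+H(t,x,v,D_vu)=f(t,x,v),\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
whose Hamiltonian gives no control of $D_xu$. We look for Sobolev bounds which involve only the growth of $H$, the size of $u$ and a Lebesgue norm of $f$.

In the coercive case $X_0=\partial_t$, $X_i=\partial_{x_i}$, such bounds were discovered by Cardaliaguet, Porretta and Tonon \cite{CPT}. We prove that they hold for every family of vector fields satisfying H\"ormander's condition. To our knowledge the question was open in all non-coercive cases, including \eqref{kinetic}. It arises in mean field games with control on the acceleration \cite{GM1}, where the right-hand side is only known to be in a Lebesgue space.

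\bigskip

Here is the precise setting. The set $\Omega$ is open and bounded, and $X_0,\dots,X_N$ are smooth in a neighborhood of $\overline\Omega$. For a word $w=(j_1,\dots,j_k)$ with letters in $\{0,\dots,N\}$, let $X_w=[X_{j_1},[X_{j_2},\dots,X_{j_k}]\dots]$. We write $|w|$ for the length of $w$, $|w|_0$ for its number of zeros and $|w|_1=|w|-|w|_0$. We assume that, for some integer $s$,
\begin{equation}\label{Horm}
\text{the fields $X_w$, $|w|\le s$, span $\R^n$ at each point of this neighborhood.}
\end{equation}
Fix an integer $\ell>2ps$. For $\tau,\rho>0$ set
\[
Z_w=\tau^{|w|_0}\rho^{|w|_1}X_w,\qquad V(x,\tau,\rho)=\max_{|w_1|,\dots,|w_n|\le\ell}|\det(Z_{w_1},\dots,Z_{w_n})(x)|.
\]
Let $Q\ge1$ be a number such that, for some $c>0$ and all small $\tau$,
\begin{equation}\label{dim}
V(x,\theta\tau,\theta^{1/p}\rho)\ge c\,\theta^QV(x,\tau,\rho)\qquad\text{if }x\in\overline\Omega,\ \ 0<\theta\le1,\ \ \tau\le\rho\le\tau^{1/(2p)}.
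\end{equation}
One can always take $Q=2ns$. One can take $Q=1+d/p$ in the coercive case and $Q=1+d+2d/p$ for \eqref{kinetic} (see section \ref{sec:ex}).

Let $f\in L^r(\Omega)$ be nonnegative and let $u\in L^\infty(\Omega)$. We write $Xu=(X_1u,\dots,X_Nu)$ and denote by $u_*$ and $u^*$ the essential lower and upper limits of $u$. We assume that, for some $\Lambda\geq1$,
\begin{equation}\label{sub}
Xu\in L^p_{loc}(\Omega)\quad\text{and}\quad X_0u+\frac1\Lambda|Xu|^p\le f\quad\text{in the sense of distributions,}
\end{equation}
and
\begin{equation}\label{super}
X_0u_*+\Lambda|Xu_*|^p\ge-\Lambda\quad\text{in the viscosity sense}
\end{equation}
(we follow the terminology of \cite{CIL}).

\begin{Theorem}\label{th:main}
Let $p>1$ and $r>Q$, and assume \eqref{Horm}, \eqref{sub} and \eqref{super}. Then $X_0u\in L^1_{loc}(\Omega)$, and for every compact set $K\subset\Omega$
\[
\|X_0u\|_{L^{1+\vep}(K)}+\|Xu\|_{L^{p(1+\vep)}(K)}\le M.
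\]
The exponent $\vep>0$ depends only on $\Omega$, the vector fields, $p$, $r$ and $\Lambda$. The constant $M$ depends in addition on $K$, $\|u\|_\infty$ and $\|f\|_r$.

Furthermore $u=u_*$ a.e., and $u_*$ is differentiable along $X_0,\dots,X_N$ at almost every point.
\end{Theorem}

The notion of differentiability is recalled in section \ref{sec:diff}. The theorem applies to any bounded continuous viscosity solution of \eqref{HJ} when $f\ge0$ and $H$ are continuous and
\[
\Lambda^{-1}|\xi|^p-\Lambda\le H(x,\xi)\le\Lambda|\xi|^p+\Lambda .
\]
Such a solution then satisfies \eqref{HJ} almost everywhere and in the sense of distributions (Proposition \ref{prop:diff}). No convexity of $H$ is needed.

A few remarks on the statement may be useful. Condition \eqref{Horm} allows brackets with the drift $X_0$, and it does not imply that the underlying control system is controllable. This is why we allow discontinuous functions. In section \ref{sec:ex} we give solutions with $f=0$ and $H=|\xi|^p/p$ which have no common modulus of continuity, although Theorem \ref{th:main} applies to them. We also show there that the Euclidean gradient cannot be bounded in $L^1$, even for \eqref{kinetic}. The exponent $\vep$ may be arbitrarily small, as it is already in the coercive case \cite{CPT}. Our constants come from a compactness argument and are not explicit, and we do not claim that the condition $r>Q$ is optimal.

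\medskip

Estimates which use only the growth of the Hamiltonian were first obtained in H\"older spaces: see Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP} for stationary equations, and Cannarsa and Cardaliaguet \cite{CC}, Cardaliaguet and Silvestre \cite{CS} and Stokols and Vasseur \cite{SV} for evolution equations. Sobolev estimates came with \cite{CPT}, whose main theorem is the coercive case of Theorem \ref{th:main}. In the presence of a uniformly elliptic diffusion there is now a maximal regularity theory \cite{CiG,Ci,KZ}. All these works require coercivity in the full spatial gradient. The closest result without coercivity is due to Griffin-Pickering and M\'esz\'aros \cite{GM2}, who prove H\"older continuity for equations associated with linear control systems. For linear kinetic equations of second order, higher integrability of the velocity gradient is proved in \cite{GIM}.

\medskip

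The guiding idea of our proof is taken from \cite{CPT}. A solution cannot decrease quickly along the drift unless it oscillates in the controlled directions. On sets whose shape is adapted to the size of the gradient, as in DiBenedetto \cite{DiB} and Kinnunen and Lewis \cite{KL}, this gives a reverse H\"older inequality, and one concludes as Gehring did \cite{Ge}. In \cite{CPT} the inequality is proved by following a generalized characteristic and joining its endpoints to \emph{all} nearby points by curves of small cost. This uses controllability, so we have to argue differently.

We replace the cylinders by the balls generated by $\tau X_0$ and $\rho X_i$, using the charts of Nagel, Stein and Wainger \cite{NSW}, Tao and Wright \cite{TW} and Street \cite{St}. We choose the balls by a stopping time for the measure $\mu=f-X_0u$, rather than for $|Xu|^p$. This gives compactness without any H\"older estimate, and it removes the singular part of $X_0u$ at the same time. Finally, we use accessibility in place of controllability. From any point one can reach, at small cost, \emph{some} set of definite measure. Hence a subsolution has no thin wells, and the viscosity inequality \eqref{super} survives convergence in $L^1$. The reverse H\"older inequality is then reduced to a rigidity property, which follows from Chow's theorem.

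\medskip

Section \ref{sec:prem} contains the geometric tools. The reverse H\"older inequality (Proposition \ref{prop:key}) is proved in section \ref{sec:key}, and the Sobolev estimate is deduced from it in section \ref{sec:proof}. Differentiability is treated in section \ref{sec:diff}. Sections \ref{sec:ex} and \ref{sec:MFG} contain the examples and the application to mean field games.

\medskip

{\bf Notation:} $q$ is the conjugate exponent of $p$. Euclidean open balls are denoted by $\B(y,R)$, and $\B_R=\B(0,R)$. We write $|E|$ for the Lebesgue measure of $E$, $\fint_E$ for the mean value over $E$, and $e^{tY}$ for the flow of a vector field $Y$. The letters $c$ and $C$ stand for positive constants depending only on $\Omega$, the vector fields, $p$, $r$ and $\Lambda$, and $a\approx b$ means $ca\le b\le Ca$.

\section{Preliminaries}\label{sec:prem}

We say that a pair $(\tau,\rho)$ is \emph{admissible} if
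\[
0<\tau\le\tau_0\qquad\text{and}\qquad\tau\le\rho\le\tau^{1/(2p)},
\]
where $\tau_0$ is a small constant. We always write $\rho=\la^{p-1}\tau$, with $\la\ge1$.

For fixed $\la$, let $d_\la(x,y)$ be the infimum of the $\tau>0$ for which $x$ and $y$ are the endpoints of a Lipschitz curve $\gamma$, defined on $[0,1]$, such that
\[
\dot\gamma=\sum_{|w|\le\ell}a_wZ_w(\gamma),\qquad|a_w|\le1.
\]
Here the $Z_w$ are built from the pair $(\tau,\la^{p-1}\tau)$. This is a distance, and it defines the Euclidean topology \cite{NSW}. Its open balls are denoted by $B_\la(x,\tau)$. We call such a ball admissible if $x\in\overline\Omega$ and $(\tau,\la^{p-1}\tau)$ is admissible. It is then contained in $\B(x,C\rho)$.

\begin{Proposition}\label{prop:chart}
For every admissible ball $B_\la(x,\tau)$ there is a smooth diffeomorphism $\Phi$ from $\B_1$ onto a neighborhood of $x$, with $\Phi(0)=x$, such that:
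\begin{itemize}
\item[(i)] $|\det D\Phi|\approx V(x,\tau,\rho)$ in $\B_1$;
\item[(ii)] the pulled back fields $\hat X_0=\Phi^*(\tau X_0)$ and $\hat X_i=\Phi^*(\rho X_i)$, $1\le i\le N$, satisfy $\|\hat X_j\|_{C^k(\B_1)}\le C_k$ for every $k$;
\item[(iii)] at each point of $\B_1$, some $n$ brackets $\hat X_w$ with $|w|\le\ell$ have a determinant at least $c$ in absolute value.
\end{itemize}
The constants do not depend on $x$, $\tau$ or $\la$.
\end{Proposition}

\begin{proof}
We apply \cite[Theorem 4.1]{St}, which extends results of \cite{NSW,TW}. That theorem concerns a finite family $(Z_w)$ of smooth vector fields, spanning $\R^n$, whose unit control ball around $x$ lies in the domain, and such that
\[
[Z_w,Z_{w'}]=\sum_{w''}c_{w,w'}^{w''}Z_{w''}.
\]
It provides an injective map $\Phi$, defined on a ball, whose Jacobian is comparable to the largest $n\times n$ determinant of the family at $x$. The fields $\Phi^*Z_w$ are bounded in every $C^k$ and span $\R^n$ uniformly. The radius of the ball and all the constants depend only on $n$, the number of fields, and bounds for the derivatives of the $Z_w$ and of the $c_{w,w'}^{w''}$.

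It remains to check that these coefficients can be chosen uniformly smooth. If $|w|+|w'|\le\ell$, the Jacobi identity expresses $[X_w,X_{w'}]$ through brackets with the same letters, so the coefficients are constants independent of $(\tau,\rho)$. Otherwise we use \eqref{Horm} to expand $[X_w,X_{w'}]$ along the $X_{w''}$ with $|w''|\le s$. The coefficients are then fixed smooth functions multiplied by numbers not larger than $\rho^{\ell+1}\tau^{-s}\le1$.
\end{proof}

Since $\ell>2ps$, there is room in the last inequality. For $\tau_0$ small, the proposition therefore also applies to $(C\tau,C\rho)$, and we use this without further mention. By (iii) and (ii) respectively, for $y,y'\in\B_1$ and $0<\theta\le c(1-|y|)$,
\begin{equation}\label{metric}
d_\la(\Phi(y),\Phi(y'))\le C\tau|y-y'|^{1/\ell},\qquad B_\la(\Phi(y),\theta\tau)\subset\Phi(\B(y,C\theta)).
\end{equation}
Together with (i), this gives
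\begin{equation}\label{vol}
|B_\la(x,\tau)|\approx V(x,\tau,\rho)\approx|B_\la(x,2\tau)|.
\end{equation}
So the Lebesgue measure is doubling on admissible balls, uniformly in $\la$.

The next lemma relates differential inequalities to flows. Only trajectories which stay in the domain are considered.

\begin{Lemma}\label{lem:flow}
Let $Y$ be a smooth vector field and let $u,g\in L^1_{loc}$.
\begin{itemize}
\item[(a)] We have $Yu\le g$ in the sense of distributions if and only if, for each $t>0$,
\begin{equation}\label{flow}
u(e^{tY}x)\le u(x)+\int_0^tg(e^{\sigma Y}x)\,d\sigma
\end{equation}
for a.e.\ $x$. If $Yu$ is a measure, $S$ is open and $S'$ is the set swept by $S$ up to time $t$, then $\int_S|u\circ e^{tY}-u|\le Jt\,|Yu|(S')$, where $J$ bounds the Jacobians of the backward flow.
\item[(b)] If $u$ is upper semicontinuous, $g\ge0$ is continuous and $Yu\le g$ in the viscosity sense, then \eqref{flow} holds for every $x$.
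\item[(c)] Define $C_\Lambda$ by $C_\Lambda|a|^q=\sup_\xi(a\cdot\xi-\Lambda^{-1}|\xi|^p)$. Then \eqref{sub} holds if and only if, for every smooth map $a:\Omega\to\R^N$,
\begin{equation}\label{linear}
(X_0+a\cdot X)u\le f+C_\Lambda|a|^q\qquad\text{in the sense of distributions.}
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
For a test function $\varphi$, set $\varphi_t=(\varphi\circ e^{-tY})|\det De^{-tY}|$. Part (a) follows from the identity
\[
\frac d{dt}\int(u\circ e^{tY})\,\varphi=\langle Yu,\varphi_t\rangle.
\]

Part (b) is classical. There is nothing to prove at a zero of $Y$. Elsewhere we straighten $Y$, replace $g$ by a slightly larger smooth function and subtract a primitive. This reduces us to $\partial_1u<0$. Suppose that $u(t_2,z_0)>u(t_1,z_0)$ with $t_1<t_2$. Let $\psi$ be nondecreasing, vanish up to $t_2$ and blow up shortly afterwards. For large $k$, the function $u(t,z)-k|z-z_0|^2-\psi(t)$ attains its maximum over $\{t\ge t_1\}$ at a point where $t>t_1$. There $\psi'<0$, which is absurd.

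In (c), one implication is Young's inequality. Conversely, the choice $a=0$ shows that $\mu=f-X_0u$ is a nonnegative measure, and \eqref{linear} reads
\[
\langle Xu,a\varphi\rangle\le\int\varphi\,d\mu+C_\Lambda\int\varphi|a|^q\qquad\text{for }\varphi\ge0.
\]
By duality $Xu\in L^p_{loc}$. The inequality then extends to $a\in L^q_{loc}$, and the optimal choice of $a$ gives \eqref{sub}.
\end{proof}

In particular, if $u$ and $f$ are continuous and the inequality in \eqref{sub} holds in the viscosity sense, then \eqref{sub} holds. Moreover, the maximum of two functions satisfying \eqref{sub} satisfies it too, since this is obvious for \eqref{flow}.

We now turn to accessibility. Given vector fields $W_0,\dots,W_N$, a word $j$ of length $n$ and $t\in(0,\infty)^n$, we set
\[
\Psi_{j,t}=e^{t_nW_{j_n}}\circ\dots\circ e^{t_1W_{j_1}}.
\]
Assume that the $W_j$ satisfy H\"ormander's condition near a point $y$, and let $\eta>0$. Krener's theorem (\cite{Kr}; see also the proof of \cite[Theorem 8.1]{AS}) states that, for some $j$, the map $t\mapsto\Psi_{j,t}(y)$ has an invertible differential at some point of $(0,\eta)^n$. The inverse function theorem then gives the following property.

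\begin{itemize}
\item[(K)] There are a word $j$, a ball $U$ centered at $y$ and a ball $D$ such that, for each $y'\in U$, the map $t\mapsto\Psi_{j,t}(y')$ is a diffeomorphism from an open subset of $(0,\eta)^n$ onto $D$, with Jacobian bounded above and below. The same $j$, $U$, $D$ and bounds work for all families close enough to $(W_j)$ in $C^2$.
\end{itemize}

To an admissible pair we associate the fields
\begin{equation}\label{W}
W_0=\tau X_0,\qquad W_i=\tau X_0+\rho X_i\quad(1\le i\le N).
\end{equation}
Let $\mathcal T=(0,\frac1{2n})^n$. For $t\in\mathcal T$, the broken trajectory from $y$ to $\Psi_{j,t}(y)$ stays within $d_\la$-distance $\tau/2$ of $y$.

\begin{Lemma}\label{lem:fan}
There is $c_1\in(0,1/2)$ such that the following holds for every admissible ball $B=B_\la(x,\tau)$.
\begin{itemize}
\item[(a)] There are a word $j$ and an open set $D$, with $|D|\approx|B|$, such that for each $y\in B_\la(x,c_1\tau)$ the map $t\mapsto\Psi_{j,t}(y)$ is a diffeomorphism from an open subset of $\mathcal T$ onto $D$, with Jacobian $\approx|B|$.
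\item[(b)] If the $X_ju$ are measures in $B$, there is $\kappa\in\R$ such that
\[
\int_{B_\la(x,c_1\tau)}|u-\kappa|\le C\big(\tau|X_0u|(B)+\rho|Xu|(B)\big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
The families satisfying (ii) and (iii) of Proposition \ref{prop:chart} form a compact set in $C^\infty_{loc}(\B_1)$. For each of them, apply (K) at the origin to the fields $\hat X_0$ and $\hat X_0+\hat X_i$, with $\eta\le1/(2n)$ so small that the trajectories stay in $\B_{1/2}$. By compactness, the radii of $U$ and $D$ and the bounds on the Jacobian are uniform. Transporting by $\Phi$ gives (a).

Let $\kappa=\fint_Du$. By (a) and Lemma \ref{lem:flow}(a),
\[
\int_{B_\la(x,c_1\tau)}|u-\kappa|\le C\int_{\mathcal T}\int_{B_\la(x,c_1\tau)}|u-u\circ\Psi_{j,t}|\,dy\,dt\le C\sum_{i=0}^N|W_iu|(B).\qedhere
\]
\end{proof}

Part (b) is a weak form of Jerison's Poincar\'e inequality \cite{Je}, with the uniformity that we need.

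Replacing $\Phi$ by $\Phi(\delta\,\cdot)$ for a small fixed $\delta$ only changes the constants in Proposition \ref{prop:chart}. By \eqref{metric} we may therefore assume from now on that, for some $c_0\in(0,1/4)$,
\begin{equation}\label{c0}
B_\la(x,c_0\tau)\subset\Phi(\B_{1/4}),\qquad\Phi(\B_1)\subset B_\la(x,c_1\tau).
\end{equation}

\section{Key estimate}\label{sec:key}

If $u$ satisfies \eqref{sub}, then
\[
\mu:=f-X_0u
\]
is a measure and $\mu\ge\Lambda^{-1}|Xu|^p$. This section is devoted to a converse inequality in the mean, valid on the balls $B_\la$ on which $\mu$ has size $\la^p$.

\begin{Proposition}\label{prop:key}
There are constants $\la_0$ and $\hat C$ with the following property. Let $u$ satisfy \eqref{sub} and \eqref{super}, let $\la\ge\la_0$, let $B=B_\la(x,\tau)\subset\Omega$ be admissible, and set $B'=B_\la(x,c_0\tau)$. If
\begin{equation}\label{keyhyp}
\frac{\mu(B)}{|B|}\le\la^p\le\frac{\mu(B')}{|B'|},
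\end{equation}
then
\begin{equation}\label{keycl}
\la^p\le\hat C\Big(\fint_B|Xu|\Big)^p+\hat C\Big(\fint_Bf^r\Big)^{1/r}.
\end{equation}
\end{Proposition}

The relation $\rho=\la^{p-1}\tau$ is dictated by scaling. In the chart associated with $B$, set
\[
\hat u=\frac{u\circ\Phi-\kappa}{\la^p\tau},\qquad\hat f=\frac{f\circ\Phi}{\la^p},\qquad\hat\mu=\hat f-\hat X_0\hat u,
\]
where $\kappa$ is a constant. Then $\hat X\hat u=\la^{-1}(Xu)\circ\Phi$, and \eqref{sub} and \eqref{super} become
\begin{equation}\label{scaled}
\hat X_0\hat u+\frac1\Lambda|\hat X\hat u|^p\le\hat f,\qquad\hat X_0\hat u_*+\Lambda|\hat X\hat u_*|^p\ge-\frac{\Lambda}{\la^p}.
\end{equation}
Moreover, for Borel sets $S\subset\B_1$,
\begin{equation}\label{muhat}
\hat\mu(S)\approx\frac{\mu(\Phi(S))}{\la^p|B|}.
\end{equation}

We shall argue by contradiction and pass to the limit in \eqref{scaled}. The first inequality is stable under convergence in $L^1$. The second one is not, because it sees the values of $\hat u$ on very small sets. The first lemma deals with this difficulty. The idea of averaging $f$ over a family of competing paths comes from \cite{CG,CPT}. Here the family has to be rebuilt at each scale.

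\begin{Lemma}\label{lem:well}
For each $\delta\in(0,1/2)$ there is $\alpha>0$ with the following property. Let $u\in L^1_{loc}$ satisfy \eqref{sub} in an admissible ball $B=B_\la(x,\tau)$, and set
\[
\omega=\tau\la^p+\tau\Big(\fint_Bf^r\Big)^{1/r}.
\]
Then, for a.e.\ $y\in B_\la(x,\tau/2)$, each of the sets
\[
\{u\le u(y)+\delta\omega\}\cap B_\la(y,\delta\tau),\qquad\{u\ge u(y)-\delta\omega\}\cap B_\la(y,\delta\tau)
\]
has measure at least $\alpha|B|$.
\end{Lemma}

\begin{proof}
The change $(u,X_0)\mapsto(-u,-X_0)$ preserves \eqref{sub} and the balls, so it is enough to consider the first set.

Fix $\beta\in(1/p,1)$ such that $Q':=Q+n\ell(\beta-1/p)<r$. For a small $\theta>0$ and $k\ge0$, set
\[
\theta_k=2^{-k}\theta,\qquad\tau_k=\theta_k\tau,\qquad\rho_k=\theta_k^\beta\rho.
\]
We require that $\sum_k\theta_k^\beta<\delta/2$. The pairs $(\tau_k,\rho_k)$ are admissible. By \eqref{dim} and \eqref{vol}, for $z\in B$,
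\begin{equation}\label{volk}
V(z,\tau_k,\rho_k)\ge\theta_k^{n\ell(\beta-1/p)}V(z,\theta_k\tau,\theta_k^{1/p}\rho)\ge c\,\theta_k^{Q'}|B|.
\end{equation}

Let $W_i^k$ and $\Psi^k_{j,t}$ be the fields \eqref{W} and the maps associated with $(\tau_k,\rho_k)$. Let $E=B_\la(x,3\tau/4)$. For $z\in E$ and $t\in\mathcal T$, the broken trajectory from $z$ to $\Psi^k_{j,t}(z)$ stays in $B_\la(z,\theta_k^\beta\tau)\subset B$. Denote by $I^k_{j,t}(z)$ the time integral of $\tau_kf$ along this trajectory, and set
\[
F_k(z)=\sum_j\int_{\mathcal T}I^k_{j,t}(z)\,dt.
\]
The flows have bounded Jacobians, so Minkowski's inequality gives
\begin{equation}\label{Fk}
\|F_k\|_{L^r(E)}\le C\tau_k\|f\|_{L^r(B)}\le C\theta_k|B|^{1/r}\omega.
\end{equation}

Put $\gamma=1-(1-\beta)q$, which is positive because $\beta>1/p$. By \eqref{sub} and Young's inequality,
\[
W_i^ku\le\tau_kf+C\rho_k^q\tau_k^{1-q}=\tau_kf+C\theta_k^\gamma\tau\la^p.
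\]
Call $z\in E$ \emph{good} if $F_k(z)\to0$ and if, for all $k$ and $j$ and for a.e.\ $t\in\mathcal T$,
\[
u(\Psi^k_{j,t}(z))\le u(z)+C\theta_k^\gamma\omega+I^k_{j,t}(z).
\]
Almost every point is good, by \eqref{Fk}, Lemma \ref{lem:flow}(a) and Fubini's theorem.

Let $z$ be good. Apply Lemma \ref{lem:fan}(a) at the center $z$ with the pair $(\tau_k,\rho_k)$. The set of parameters that it provides has measure at least $c$, and $I^k_{j,t}(z)\le CF_k(z)$ on half of this set. In view of \eqref{volk}, we obtain a set $S_k(z)\subset B_\la(z,\theta_k^\beta\tau)$ such that
\begin{equation}\label{step}
|S_k(z)|\ge c\,\theta_k^{Q'}|B|,\qquad u\le u(z)+C\theta_k^\gamma\omega+CF_k(z)\quad\text{on }S_k(z).
\end{equation}

Now let $y\in B_\la(x,\tau/2)$ be good and let $k_0$ be large. We set $y_{k_0}=y$ and construct good points $y_{k_0-1},\dots,y_0$ in turn. Given $y_k$, we use \eqref{Fk} and \eqref{step} to choose a good point $y_{k-1}\in S_k(y_k)$ with
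\[
F_{k-1}(y_{k-1})\le2|S_k(y_k)|^{-1/r}\|F_{k-1}\|_{L^r(E)}\le C\theta_k^{1-Q'/r}\omega.
\]
All the sets $S_k(y_k)$ lie in $B_\la(y,\delta\tau/2)\subset E$. Adding the inequalities \eqref{step}, we find that
\[
u\le u(y)+C(\theta^\gamma+\theta^{1-Q'/r})\omega+CF_{k_0}(y)\qquad\text{on }S_0(y_0).
\]
Fix $\theta$, depending on $\delta$, so that the second term on the right is at most $\delta\omega/2$. Then take $k_0$ so large that the same is true of the third term. The lemma follows with $\alpha=c\,\theta^{Q'}$.
\end{proof}

We can now describe the limits of rescaled subsolutions. We use the half-relaxed limits of Barles and Perthame \cite{BP}.

\begin{Lemma}\label{lem:comp}
Let $u_k$ satisfy \eqref{sub}, with right-hand side $f_k$, in admissible balls $B_k=B_{\la_k}(x_k,\tau_k)$. Assume that
\[
\sup_k\ \la_k^{-p}\bigg(\frac{\mu_k(B_k)}{|B_k|}+\Big(\fint_{B_k}f_k^r\Big)^{1/r}\bigg)<\infty.
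\]
Then, for suitable additive constants and along a subsequence, the following holds. The fields $\hat X_j^k$ converge in $C^\infty_{loc}(\B_1)$ to a family $(\hat X_j)$ satisfying H\"ormander's condition. The $\hat u_k$ are uniformly bounded in $\B_{3/4}$ and converge in $L^1_{loc}(\B_1)$ to a function $v$. For every $y\in\B_{1/2}$,
\begin{equation}\label{relax}
\liminf_{k\to\infty,\ y'\to y}(\hat u_k)_*(y')=v_*(y),\qquad\limsup_{k\to\infty,\ y'\to y}(\hat u_k)^*(y')=v^*(y).
\end{equation}
\end{Lemma}

\begin{proof}
In this proof $C$ may depend on the supremum above, and we omit the index $k$ when possible. The convergence of the fields follows from Proposition \ref{prop:chart}.

Since $X_0u=f-\mu$ and $|Xu|^p\le\Lambda\mu$, we have
\begin{equation}\label{mass}
\tau|X_0u|(B)+\rho|Xu|(B)\le C\la^p\tau|B|.
\end{equation}
By Lemma \ref{lem:fan}(b) and \eqref{c0}, the constants $\kappa$ can be chosen so that $(\hat u_k)$ is bounded in $L^1(\B_1)$.

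Let $R<1$, let $h\in\R^n$ be small and put $\theta=C|h|^{1/\ell}$. By \eqref{metric}, $d_\la(\Phi(y),\Phi(y+h))<\theta\tau$ for $y\in\B_R$. Choose a maximal $\theta\tau$-separated family $(z_i)$ in $\Phi(\B_R)$. For each $y\in\B_R$, the points $\Phi(y)$ and $\Phi(y+h)$ belong to a common ball $B_\la(z_i,2\theta\tau)$. The balls $B_\la(z_i,2\theta\tau/c_1)$ lie in $B$, and they have bounded overlap by \eqref{vol}. Applying Lemma \ref{lem:fan}(b) in each of them and using \eqref{mass}, we get
\[
\int_{\B_R}|\hat u(y+h)-\hat u(y)|\,dy\le\frac C{\la^p\tau|B|}\sum_i\int_{B_\la(z_i,2\theta\tau)}|u-\kappa_i|\le C\theta.
\]
Hence $(\hat u_k)$ is precompact in $L^1_{loc}(\B_1)$.

Next, Lemma \ref{lem:well} and \eqref{metric} show that, for small $\delta$ and a.e.\ $y\in\B_{3/4}$,
\begin{equation}\label{wellhat}
\big|\{\hat u_k\le\hat u_k(y)+C\delta\}\cap\B(y,C\delta)\big|\ge c\,\alpha(\delta),
\end{equation}
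and that the symmetric inequality holds too. With the $L^1$ bound, this gives the uniform bound in $\B_{3/4}$.

After doubling $C$, inequality \eqref{wellhat} holds at every $y\in\B_{3/4}$, with $(\hat u_k)_*(y)$ in place of $\hat u_k(y)$. Let $y_k\to y\in\B_{1/2}$. Since $\hat u_k\to v$ in measure, we obtain
\[
\essinf_{\B(y,2C\delta)}v\le\liminf_k\,(\hat u_k)_*(y_k)+C\delta.
\]
Letting $\delta\to0$ shows that the first limit in \eqref{relax} is at least $v_*(y)$. The opposite inequality holds because $\limsup_k\essinf_O\hat u_k\le\essinf_Ov$ for each ball $O\subset\B_{3/4}$. The second identity is proved in the same way.
\end{proof}

The last ingredient is the rigidity property announced in the introduction.

\begin{Lemma}\label{lem:rigid}
Let $\hat X_0,\dots,\hat X_N$ satisfy H\"ormander's condition in a Euclidean ball, and let $v$ be bounded. Assume that $\hat Xv=0$ and $\hat X_0v\le0$ in the sense of distributions, and that
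\[
\hat X_0v_*+\Lambda|\hat Xv_*|^p\ge0
\]
in the viscosity sense. Then $v$ is a.e.\ equal to a constant.
\end{Lemma}

\begin{proof}
Flows are diffeomorphisms, so they preserve essential limits. By Lemma \ref{lem:flow}(a), $v_*$ is therefore constant along every trajectory of $\hat X_1,\dots,\hat X_N$, and nonincreasing along every trajectory of $\hat X_0$.

Suppose that a test function $\varphi$ touches $v_*$ from below at $y$. For $i\ge1$, the map $t\mapsto\varphi(e^{t\hat X_i}y)$ has a maximum at $t=0$, so $\hat X\varphi(y)=0$. The supersolution inequality then gives $\hat X_0\varphi(y)\ge0$. Thus $\hat X_0v_*\ge0$ in the viscosity sense. By Lemma \ref{lem:flow}(b), applied to $-v_*$, the function $v_*$ is nondecreasing along $\hat X_0$.

So $v_*$ is constant along the trajectories of all the fields. By Chow's theorem (see \cite[Chapter 5]{AS}), any two points of the ball are joined by finitely many such trajectories, run in either direction. Hence $v_*$ is a constant $\kappa$, and $v\ge\kappa$ a.e.

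For the opposite inequality, fix a point $y$ and apply (K), with a small $\eta$, to the fields $W_0=-\hat X_0$ and $W_i=-\hat X_0-\hat X_i$. Since $W_jv\ge0$, we have $v(y')\le v(\Psi_{j,t}(y'))$ for a.e.\ $(y',t)$. Therefore $v(y')\le v(z)$ for a.e.\ $(y',z)\in U\times D$, and
\[
\esssup_Uv\le\essinf_Dv=\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
If the statement is false, there are functions $u_k$, $f_k$ and admissible balls $B_k$ satisfying \eqref{keyhyp}, with
\[
\la_k\to\infty,\qquad\la_k^{-1}\fint_{B_k}|Xu_k|\to0,\qquad\la_k^{-p}\Big(\fint_{B_k}f_k^r\Big)^{1/r}\to0.
\]
Lemma \ref{lem:comp} applies; let $v$ be the limit that it provides. Since $\hat X^k\hat u_k$ and $\hat f_k$ tend to $0$ in $L^1(\B_1)$, we have $\hat Xv=0$ and $\hat X_0v\le0$. By \eqref{scaled}, \eqref{relax} and the stability of supersolutions under half-relaxed limits \cite[Section 6]{CIL}, $v_*$ satisfies $\hat X_0v_*+\Lambda|\hat Xv_*|^p\ge0$ in $\B_{1/2}$.

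By Lemma \ref{lem:rigid}, $v$ is constant in $\B_{1/2}$. So the nonnegative measures $\hat\mu_k=\hat f_k-\hat X_0^k\hat u_k$ tend to $0$ in the sense of distributions in $\B_{1/2}$, and $\hat\mu_k(\B_{1/4})\to0$. On the other hand, \eqref{keyhyp}, \eqref{muhat} and \eqref{c0} give $\hat\mu_k(\B_{1/4})\ge c$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In this section $u$ satisfies the assumptions of the theorem. We write $\mu=g\,dx+\mu^s$, where $\mu^s$ is singular, so that $|Xu|^p\le\Lambda g$ a.e. We first turn Proposition \ref{prop:key} into an inequality between level sets. The covering argument follows \cite{KL,CPT}.

\begin{Proposition}\label{prop:level}
There are constants $C_0$ and $c_2$, and a number $A$ depending also on $\|u\|_\infty$, with the following property. Let $K\subset\Omega$ be compact, and let $K_L$ be its closed Euclidean neighborhood of radius $CAL^{-1/p}$. Then
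\begin{equation}\label{level}
\mu^s(K)+\int_{K\cap\{g>C_0L\}}g\le CL^{1-1/p}\int_{K_L\cap\{g>c_2L\}}g^{1/p}+CL^{1-r}\|f\|_r^r
\end{equation}
for all $L\geq L_1$, where $L_1$ depends also on $\|u\|_\infty$, $\|f\|_r$ and a lower bound for ${\rm dist}(K,\partial\Omega)$.
\end{Proposition}

\begin{proof}
Let $L=\la^p$ and $\bar\tau=A\la^{-p}$, with $A\ge1$. For $\tau\le\bar\tau$ we have $\la^{p-1}\tau\le A^{1/q}\tau^{1/p}$. So, if $\la$ is large, all the balls $B_\la(x,\tau)$ with $x\in K$ and $\tau\le\bar\tau$ are admissible and contained in $K_L\subset\Omega$.

We begin with the largest balls. Since $\la^{p-1}\bar\tau\ge\bar\tau^{1/p}$, condition \eqref{dim} and \eqref{vol} give $|B_\la(x,\bar\tau)|\ge c\,\bar\tau^Q$. In the chart of this ball, test $\hat\mu=\hat f-\hat X_0\hat u$ with a fixed cutoff function which equals $1$ on $\B_{1/4}$. We obtain
\[
\frac{\mu(B_\la(x,c_0\bar\tau))}{|B_\la(x,\bar\tau)|}\le C\Big(\frac{\|u\|_\infty}{\bar\tau}+\frac{\|f\|_r}{\bar\tau^{Q/r}}\Big)\le C\,\frac{\|u\|_\infty+1}A\,\la^p.
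\]
The last inequality holds for large $\la$ because $r>Q$. By \eqref{vol}, we can therefore fix $A$ so that
\begin{equation}\label{top}
\mu(B_\la(x,\tau))<\la^p|B_\la(x,\tau)|\qquad\text{for }x\in K,\quad c_0^2\bar\tau/10\le\tau\le c_0\bar\tau.
\end{equation}

Let $G$ be the set of points $x\in K$ such that $\mu(B_\la(x,\sigma))\ge\la^p|B_\la(x,\sigma)|$ for some $\sigma\le c_0\bar\tau$. For $x\in G$, pick such a radius $\sigma_x$ larger than half of their supremum, and set $B_x=B_\la(x,\sigma_x/c_0)$. By \eqref{top}, the radii of $B_x$ and $5B_x$ both lie in $(2\sigma_x,c_0\bar\tau]$. Hence $B_x$ satisfies \eqref{keyhyp}, and
\[
\mu(5B_x)\le\la^p|5B_x|\le C\la^p|B_x|.
\]
By Proposition \ref{prop:key} there is a constant $\eta>0$ such that $\fint_{B_x}|Xu|\ge2\eta\la$ or $\fint_{B_x}f^r\ge\eta\la^{pr}$. In both cases
\[
\eta|B_x|\le\la^{-1}\int_{B_x\cap\{|Xu|>\eta\la\}}|Xu|+\la^{-pr}\int_{B_x}f^r.
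\]

Vitali's covering lemma \cite[Theorem 1.2]{He}, for the distance $d_\la$, gives disjoint balls $B_{x_i}$ such that the open set $O=\bigcup_i5B_{x_i}$ contains $G$. Summing over $i$ and using $|Xu|^p\le\Lambda g$, we see that $\mu(O)$ is bounded by the right-hand side of \eqref{level}, with $c_2=\eta^p/\Lambda$.

It remains to consider a Borel set $S\subset K\setminus O$. Every small ball centered on $S$ satisfies $\mu(B)<\la^p|B|$. Let $O'\supset S$ be open. Applying Vitali's lemma to small balls centered on $S$ and contained in $O'$, we get $\mu(S)\le C_0\la^p|O'|$. Therefore $\mu(S)\le C_0L|S|$. So on $K\setminus O$ the measure $\mu^s$ vanishes and $g\le C_0L$ a.e. The left-hand side of \eqref{level} is thus at most $\mu(O)$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{th:main}]
Set $T(K,L)=\int_{K\cap\{g>L\}}g$. The right-hand side of \eqref{level} is at most $CT(K_L,c_2L)+CL^{1-r}\|f\|_r^r$, which tends to $0$ as $L\to\infty$. Hence $\mu^s=0$ and $X_0u=f-g\in L^1_{loc}$.

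Let $\Gamma>\max(C_0,c_2)$ and split the integral on the right of \eqref{level} at the level $\Gamma L$. On $\{g>\Gamma L\}$ we have $L^{1-1/p}g^{1/p}\le\Gamma^{1/p-1}g$. So we can fix $\Gamma$, and then find $C_2\ge1$, such that
\[
T(K,\Gamma L)\le C_2\big(T(K_L,c_2L)-T(K_L,\Gamma L)\big)+\tfrac12T(K_L,\Gamma L)+CL^{1-r}\|f\|_r^r.
\]
Since $T(K_L,\Gamma L)\ge T(K,\Gamma L)$, it follows that
\begin{equation}\label{decay}
T(K,\Gamma L)\le\vartheta\,T(K_L,c_2L)+CL^{1-r}\|f\|_r^r,\qquad\vartheta=\frac{C_2}{C_2+1/2}<1.
\end{equation}

Now fix $K$. Let $L^{(j)}=(\Gamma/c_2)^jL^{(0)}$, and let $K^{(j)}$ be the closed neighborhood of $K$ of radius $\sum_{i\ge j}CA(L^{(i)})^{-1/p}$. We take $L^{(0)}$ so large that this radius is at most ${\rm dist}(K,\partial\Omega)/2$ and that Proposition \ref{prop:level} applies to all the sets $K^{(j)}$. By \eqref{decay}, the numbers $T_j=T(K^{(j)},c_2L^{(j)})$ satisfy
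\[
T_{j+1}\le\vartheta T_j+C(L^{(j)})^{1-r}\|f\|_r^r.
\]
Moreover $T_0\le\mu(K^{(0)})$, and this is bounded in terms of $K$, $\|u\|_\infty$ and $\|f\|_r$, as one sees by testing $\mu$ with a cutoff function. So $T_j$ decays geometrically, at a rate which depends only on $\vartheta$, $\Gamma/c_2$ and $r$.

Consequently there is $\vep\in(0,r-1)$, depending only on these numbers, such that $T(K,L)\le M(1+L)^{-2\vep}$ for all $L>0$. Then
\[
\int_Kg^{1+\vep}=\vep\int_0^\infty L^{\vep-1}T(K,L)\,dL
\]
is bounded. As $X_0u=f-g$ and $|Xu|^p\le\Lambda g$, the estimate follows.
\end{proof}

\section{A.e.\ differentiability}\label{sec:diff}

We say that $u$ is \emph{differentiable along $X_0,\dots,X_N$} at $x$, with differential $\xi\in\R^{N+1}$, if
\begin{equation}\label{diff}
u(\gamma(1))=u(x)+\sum_{j=0}^N\xi_j\int_0^1a_j\,dt+o(\|a\|_\infty)\qquad\text{as }\|a\|_\infty\to0,
\end{equation}
where $\gamma$ solves $\dot\gamma=\sum_ja_j(t)X_j(\gamma)$ and $\gamma(0)=x$. Here $\|a\|_\infty=\max_j\|a_j\|_\infty$, and the coefficient $a_0$ may have either sign. For coordinate vector fields this is the usual notion. In a Carnot group it is that of Pansu \cite{Pa}.

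The next statement completes the proof of Theorem \ref{th:main}. As in \cite{CPT}, we use a blow-up at Lebesgue points. Uniform convergence of the blow-ups comes here from Lemma \ref{lem:comp}, since no H\"older estimate is available.

\begin{Proposition}\label{prop:diff}
Let $u\in L^\infty(\Omega)$ satisfy \eqref{sub}, with $r>Q$ and $X_0u\in L^1_{loc}$. For a.e.\ $x$ we have $u_*(x)=u(x)=u^*(x)$, and $u_*$ is differentiable along $X_0,\dots,X_N$ at $x$, with differential $(X_0u(x),Xu(x))$.

If in addition $F$ is continuous and $u_*$ is a viscosity supersolution of $F(x,X_0u,Xu)=0$, then $F(x,X_0u,Xu)\ge0$ a.e. The symmetric statement holds if $u^*$ is a subsolution.
\end{Proposition}

\begin{proof}
We use the balls with $\la=1$. By \eqref{vol}, Lebesgue's differentiation theorem holds for them \cite[Theorem 1.8]{He}. Let $x$ be a Lebesgue point of $f^r$ and of all the $X_ju$, and put $\xi_j=X_ju(x)$.

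For any sequence $\tau_k\to0$, Lemma \ref{lem:comp} applies to $u$ in the balls $B_1(x,\tau_k)$. Since $\hat X_j^k\hat u_k=(X_ju)\circ\Phi_k$ tends to $\xi_j$ in $L^1(\B_1)$, the limit $v$ satisfies
\[
\hat X_jv=\xi_j\qquad(0\le j\le N)
\]
in the sense of distributions. It follows that $\hat X_wv=0$ for $|w|\ge2$. The brackets span $\R^n$, so $Dv$ is smooth, and hence so is $v$. By \eqref{relax}, both $(\hat u_k)_*$ and $(\hat u_k)^*$ converge to $v$ locally uniformly in $\B_{1/2}$. Evaluating at the origin gives $u_*(x)=u^*(x)$. Since $u_*\le u\le u^*$ a.e., the first assertion follows.

Let now $a^k$ be nonzero controls with $\|a^k\|_\infty\to0$, let $\gamma_k$ be their trajectories, and choose $\tau_k=2\|a^k\|_\infty/c_0$. By \eqref{c0}, the curves $\hat\gamma_k=\Phi_k^{-1}\circ\gamma_k$ stay in $\B_{1/4}$. Along a subsequence,
\begin{align*}
\frac{u_*(\gamma_k(1))-u_*(x)}{\tau_k}&=v(\hat\gamma_k(1))-v(0)+o(1)\\
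&=\sum_j\int_0^1\frac{a_j^k}{\tau_k}\,(\hat X_j^kv)(\hat\gamma_k)\,dt+o(1)=\sum_j\xi_j\int_0^1\frac{a^k_j}{\tau_k}\,dt+o(1).
\end{align*}
The sequence of controls was arbitrary, so \eqref{diff} holds.

Finally, under the additional assumption, $(\hat u_k)_*$ is a supersolution of the equation $F(\Phi_k(y),\hat X_0^k\hat u,\hat X^k\hat u)=0$, and $\Phi_k$ tends to $x$ uniformly. By stability, the smooth function $v$ satisfies $F(x,\hat X_0v,\hat Xv)\ge0$. This means that $F(x,\xi)\ge0$. Subsolutions are treated in the same way.
\end{proof}

\section{Examples}\label{sec:ex}

We first compute admissible values of $Q$, and then show that the conclusion of Theorem \ref{th:main} cannot be strengthened in two natural directions.

\medskip

{\it General vector fields.} Let $|\det(X_{w_1},\dots,X_{w_n})(x)|\,\tau^a\rho^b$ be the term which achieves the maximum in $V(x,\tau,\rho)$. For $\tau\le\rho\le\tau^{1/(2p)}$ this term is at most $C\tau^{a+b/(2p)}$, and by \eqref{Horm} it is at least $c\tau^{ns}$. There are finitely many possible pairs $(a,b)$, so $a+b/(2p)\le ns$ when $\tau$ is small. Hence $a+b/p\le2ns$, and \eqref{dim} holds with $Q=2ns$.

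\medskip

{\it Linear control systems.} In $\R^{1+d}$, let $X_0=\partial_t+Ax\cdot D_x$ and $X_i=b_i\cdot D_x$. Apart from $X_0$, the only brackets which do not vanish are the constant fields $\pm A^jb_i$, for which $|w|_0=j$ and $|w|_1=1$. So \eqref{Horm} is Kalman's rank condition. Let $d_j$ be the number of dimensions added by the vectors $A^jb_i$ to the span of the $A^kb_i$ with $k<j$. Then $V\approx\tau^{1+\sum_jjd_j}\rho^d$, and one can take
\[
Q=1+\frac dp+\sum_jj\,d_j.
\]
This gives the values quoted in the introduction for the coercive and the kinetic equations.

\medskip

{\it Carnot groups.} Let $X_0=\partial_t$, and let the $X_i$ span the first layer of a Carnot group of homogeneous dimension $Q_h$. Then $V\approx\tau\rho^{Q_h}$ and one can take $Q=1+Q_h/p$.

\medskip

{\it Motion at unit speed.} Consider a vehicle in the plane which controls only its direction $\phi$. Then $X_0=\pm(\partial_t+Y_0)$ and $X_1=\partial_\phi$, where $Y_0=\cos\phi\,\partial_{x_1}+\sin\phi\,\partial_{x_2}$. The other nonzero brackets are $\pm\partial_\phi^kY_0$, $k\ge1$, with $|w|_0=1$ and $|w|_1=k$. Thus $V\approx\tau^3\rho^4$ and one can take $Q=3+4/p$. This system is not controllable in small time.

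\medskip

It is known that optimal costs may be discontinuous in the presence of a drift; see Agrachev and Lee \cite{AL}. Here is an elementary instance of this phenomenon.

\begin{Proposition}
In $\R^3$, the fields $X_0=\partial_t+v^2\partial_y$ and $X_1=\partial_v$ satisfy H\"ormander's condition. There are continuous viscosity solutions $u_k$ of
\[
X_0u+\tfrac1p|X_1u|^p=0\qquad\text{in }\{t>0\},
\]
with values in $[0,1]$, which are not equicontinuous at any point $(t,y,v)=(t,0,0)$.
\end{Proposition}

\begin{proof}
We have $[X_1,[X_1,X_0]]=2\partial_y$. Let $g_k:\R\to[0,1]$ be Lipschitz continuous, equal to $1$ on $(-\infty,-1/k]$ and equal to $0$ on $[0,\infty)$. By dynamic programming, the value function
\[
u_k(t,y,v)=\inf\bigg\{g_k\Big(y-\int_0^t\zeta^2\Big)+\frac1q\int_0^t|\dot\zeta|^q\ :\ \zeta\in W^{1,q}(0,t),\ \zeta(t)=v\bigg\}
\]
is a continuous viscosity solution. Constant curves $\zeta$ show that $u_k\le1$ and that $u_k(t,0,0)=0$. On the other hand $u_k(t,-1/k,0)=1$, because the argument of $g_k$ never exceeds $y$.
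\end{proof}

So the H\"older theory does not extend to all H\"ormander systems, whereas the Sobolev theory does.

\medskip

Finally, the theorem cannot control the missing derivatives. Take $X_0=\partial_t+v\partial_x$ and $X_1=\partial_v$. For a nonzero $\chi\in C_c^\infty(-1/2,1/2)$, set
\[
\psi(t,x,v)=\sum_{j\in\Z}\chi(v-j)\sin(x-jt),\qquad u_\delta(t,x,v)=\delta\,\psi\Big(\frac t\delta,\frac x{\delta^2},\frac v\delta\Big).
\]
The functions $X_0u_\delta$ and $X_1u_\delta$ are bounded independently of $\delta\in(0,1)$. So \eqref{sub} and \eqref{super} hold with a fixed $\Lambda$ and a fixed constant $f$. However, the integral of $|\partial_xu_\delta|$ over any ball is of order $1/\delta$ as $\delta\to0$.

\section{Application to Mean Field Games}\label{sec:MFG}

We consider a first order mean field game \cite{LL} in which the agents move on the torus $\T^d$ according to $\dot x=Y_0(x)+\sum_ia_iY_i(x)$. The fields $Y_j$ are smooth, and we write $Yu=(Y_1u,\dots,Y_Nu)$. With power-like costs, the system reads
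\begin{equation}\label{MFG}
\left\{\begin{array}{l}
-\partial_tu-Y_0u+\frac1p|Yu|^p=m^{r'-1},\\[3pt]
\partial_tm+\dv\Big(m\big(Y_0-\sum_i|Yu|^{p-2}(Y_iu)Y_i\big)\Big)=0,\\[3pt]
m(0)=m_0,\qquad u(T)=u_T,
\end{array}\right.
\end{equation}
in $(0,T)\times\T^d$, where $r'$ is the conjugate exponent of $r$. We assume that $m_0$ is a bounded probability density and that $u_T$ is smooth. We also assume that $X_0=-\partial_t-Y_0$ and $X_i=Y_i$ satisfy \eqref{Horm} and \eqref{dim} locally, and that $r>Q$. The vehicles of section \ref{sec:ex} are an example, with $r>3+4/p$.

In the variational theory (\cite{CG}, and \cite{GM1} for the kinetic case), the HJ equation is obtained as an inequality in the sense of distributions, completed by an energy identity. In the coercive case it was shown in \cite{CPT} to hold almost everywhere. Theorem \ref{th:main} gives this stronger conclusion for degenerate dynamics.

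\begin{Corollary}
There are $\vep>0$ and a pair $(u,m)$, with $u\in L^\infty_{loc}$ and $0\le m\in L^{r'}$, such that
\[
\partial_tu+Y_0u\in L^{1+\vep}_{loc},\qquad Yu\in L^{p(1+\vep)}_{loc},\qquad m|Yu|^p\in L^1,
\]
and which solves \eqref{MFG} in the following sense. The HJ equation holds a.e.\ and in the sense of distributions, and $u(T)=u_T$ in the sense of traces. The continuity equation and its initial condition hold in the sense of distributions.
\end{Corollary}

\begin{proof}
We use the variational formulation of \cite{LL,CG}. Write $\mathcal Hu=X_0u+\frac1p|Yu|^p$. Let $0\le\alpha\in L^r$, and let $u\in L^1$ be bounded below and satisfy $\mathcal Hu\le\alpha$ in the sense of \eqref{sub}. By Lemma \ref{lem:flow}(a), the function
\[
\tilde u(t,x)=u(t,e^{tY_0}x)+\int_0^t\alpha(\sigma,e^{\sigma Y_0}x)\,d\sigma
\]
is nondecreasing in $t$. This defines the traces $u(0)$ and $u(T)$. We call $(u,\alpha)$ a \emph{competitor} if moreover $u(T)\le u_T$, that is, if
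\begin{equation}\label{upper}
u(t,e^{tY_0}x)\le u_T(e^{TY_0}x)+\int_t^T\alpha(\sigma,e^{\sigma Y_0}x)\,d\sigma\qquad\text{a.e.}
\end{equation}
We minimize, among competitors,
\[
J(u,\alpha)=\frac1r\int_0^T\!\!\int_{\T^d}\alpha^r-\int_{\T^d}m_0\,u(0).
\]

The function $\underline u=u_T-C'(T-t)$ satisfies $\mathcal H\underline u\le0$ if $C'$ is large. Replacing $u$ by $\max(u,\underline u)$ gives a competitor and does not increase $J$, so we may assume that $u\ge\underline u$. By \eqref{upper}, minimizing sequences are then bounded in $L^r\times L^r$. The constraints are weakly closed, by \eqref{linear} and \eqref{upper}. The functional $J$ is weakly lower semicontinuous, because
\[
\int_{\T^d}m_0\,u(0)=\inf_{h>0}\fint_0^h\!\!\int_{\T^d}m_0\,\tilde u.
\]
So the minimizers with $u\ge\underline u$ form a nonempty weakly compact set. We choose one for which $\iint u$ is maximal. It satisfies $u(T)=u_T$. By Lemma \ref{lem:well} and the bound in $L^1$, $u$ is locally bounded.

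We claim that $\mathcal Hu_*\ge0$ in the viscosity sense. The argument is that of Perron's method \cite{Is}. Otherwise, a smooth function $\varphi$ touches $u_*$ strictly from below at a point near which $\mathcal H\varphi<0$. For small $\delta>0$, replace $u$ by $\max(u,\varphi+\delta)$ near this point. This gives a competitor with the same $\alpha$, the same traces and a larger integral, which is impossible.

Theorem \ref{th:main} now applies locally and gives the stated Sobolev regularity. By Proposition \ref{prop:diff} we have $0\le\mathcal Hu\le\alpha$ a.e. Hence $(u,\mathcal Hu)$ is a competitor, and minimality forces $\mathcal Hu=\alpha$ a.e. Setting $m=\alpha^{r-1}$, we obtain the HJ equation.

Finally, let $\varphi$ be smooth with $\varphi(T)=u_T$, and let $u_h=(1-h)u+h\varphi$ for $h\in[0,1]$. By convexity, $(u_h,(\mathcal Hu_h)_+)$ is a competitor, and $(\mathcal Hu_h)_+^r$ is a convex function of $h$ at almost every point. We differentiate $J$ at $h=0$, using monotone convergence, and find
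\[
\iint m\Big(X_0\varphi+|Yu|^{p-2}Yu\cdot Y\varphi-\alpha-\frac1q|Yu|^p\Big)\ge\int_{\T^d}m_0\,(\varphi(0)-u(0)).
\]
By Young's inequality this implies $m|Yu|^p\in L^1$. Now take $\varphi=u_T+k\psi$, where $\psi$ is smooth and $\psi(T)=0$, and let $k\to\pm\infty$. We get
\[
\iint m\big(-\partial_t\psi-Y_0\psi+|Yu|^{p-2}Yu\cdot Y\psi\big)=\int_{\T^d}m_0\,\psi(0),
\]
which is the continuity equation with its initial condition.
\end{proof}

\end{document}
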